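\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\EH}{\mathsf{EH}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\inc}{\mathsf{in}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\ct}{\cdot}
\newcommand{\pto}{\to_\star}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\tr}[2]{\lVert #2 \rVert_{#1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Exact Range of Higher Syllepsis in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
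In homotopy type theory (HoTT), 2-loops commute by Eckmann-Hilton, and for 3-loops the commutation satisfies the syllepsis. These are the first two cells in an infinite tower of possible coherences. We show that $n$-loops carry exactly the first $n-1$ of them. More generally, let $G$ be a nontrivial group of permutations of $r$ letters, and let $\ell$ be the least prime dividing its order. We show that the concatenation of $r$ many $n$-loops is coherently $G$-symmetric up to dimension $h$ \emph{if and only if} $h \le (\ell-1)(n-1)$. Both directions are proved inside HoTT, with $n$, $r$, $G$, and $h$ as variables.
\end{abstract}


\section{Symmetries of Concatenation}

Sojakova \cite{soj} proved that the Eckmann-Hilton path $\EH(\p,\q) : \p \ct \q = \q \ct \p$ satisfies the syllepsis $\EH(\q,\p) = \EH(\p,\q)^{-1}$ when $\p$ and $\q$ are 3-loops; see also Sojakova and Kavvos \cite{sk}. She credits Vicary with the observation that it fails for 2-loops. The syllepsis has also been constructed in strictly unital $\infty$-categories \cite{frrv} and in categories with three monoidal structures \cite{cc}. Benjamin, Markakis, Offord, Sarti, and Vicary \cite{bmosv} construct Eckmann-Hilton cells for every direction of composition in every dimension. These constructions concern the first two levels of coherence. We determine all the levels that exist, for any number of loops and any group of permutations (Theorem~\ref{thm:main}).

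For topological spaces, $n-1$ levels are classical: they come from the operations of Kudo and Araki \cite{ka}, or from the little $n$-cubes \cite{may}. The same range appears in the stabilization theorem, proved in HoTT in \cite{bdr}. For groups of odd order our range is at least twice as long, and it can exceed what the little cubes provide. The closest classical results we know are Cohen's computation of the cohomology of configuration spaces \cite{clm}, where the number $(\ell-1)(n-1)$ occurs, and the embeddings of groups of order prime to 2 or to 6 into quotients of braid groups \cite{bm,ggo}.

We work in the type theory of \cite{hott} and use its conventions for connectedness. Unlike \cite{soj}, we use univalence and higher inductive types. Some such assumption is needed for the upper bound, since every coherence holds if all types are sets. Subsets of finite sets are always decidable. We write $\star$ for base points, $1$ for reflexivity, and $A \pto B$ for the type of pointed maps. The proofs have not been machine-checked.

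Our first task is to state all the coherences at once. Let $G$ be a finite group with classifying type $BG$. A \emph{finite $G$-set} is a family of finite sets over $BG$. One example is $P(t) :\equiv (\star = t)$, whose total space is contractible. A subgroup $G \le \Sigma_r$ gives another example $I$, with $I(\star) = [r] :\equiv \{1,\dots,r\}$. An operation $(I(t) \to X) \to X$ given for all $t : BG$ is $G$-symmetric with all coherences. For $G = \Sigma_2$ this is Brunerie's notion of a commutativity structure; see \cite{lw}. To keep only the coherences of dimension at most $h$, we use Milnor's approximations to $BG$ by joins, which were brought to HoTT in \cite{br,rijke}:
\[ E_0(t) :\equiv P(t), \qquad E_{h+1}(t) :\equiv E_h(t) * P(t), \qquad B_h :\equiv \sum_{t : BG} E_h(t). \]
The type $B_0$ is contractible and provides the base point of each $B_h$. The fibers $E_h(t)$ of $B_h \to BG$ are $(h-1)$-connected.

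\begin{definition}
Let $G \le \Sigma_r$ and $n \ge 1$. A \emph{$G$-symmetry of height $h$ for $n$-loops} is a term of type
\[ \prod_{t : BG} E_h(t) \to \prod_{A : \mathcal{U}_\star} \big(I(t) \to \Omega^n A\big) \to \Omega^n A, \]
together with a path from its value at the base point of $B_h$ to the operation $(x_1,\dots,x_r) \mapsto x_1 \ct \ldots \ct x_r$.
\end{definition}

To see what this says, call a map $f : X \to Y$ \emph{null} if it is equipped with a point $y : Y$ and paths $f(x) = y$ for all $x : X$.

\begin{lemma}\label{lem:ext}
For any family $T$ over $BG$ and any $s : \prod_t E_h(t) \to T(t)$, extensions of $s$ to $E_{h+1}$ are equivalent to proofs that $s(\star) : E_h(\star) \to T(\star)$ is null.
\end{lemma}
\begin{proof}
By the universal property of the join, an extension assigns to each $t : BG$ and each element of $P(t)$ a proof that $s(t)$ is null. The type $\sum_t P(t)$ is contractible.
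\end{proof}

For $G = \Sigma_2$ we have $E_h(\star) \simeq \Sph^h$, so each increase in height fills one sphere with one cell. Height 0 consists of the two operations $\p \ct \q$ and $\q \ct \p$. Height 1 adds a path $\sigma(\p,\q)$ between them, and maps the circle $E_1(\star)$ to the following loop:
\begin{center}
\begin{tikzpicture}
\node (a) at (0,0) {$\p \ct \q$};
\node (b) at (4,0) {$\q \ct \p$};
\draw[->] (a) to[bend left=25] node[above]{$\sigma(\p,\q)$} (b);
\draw[->] (b) to[bend left=25] node[below]{$\sigma(\q,\p)$} (a);
\end{tikzpicture}
\end{center}
Height 2 adds a path $\sigma(\p,\q) \ct \sigma(\q,\p) = 1$, that is, a syllepsis. The syllepses for $(\p,\q)$ and for $(\q,\p)$ form the two halves of a 2-sphere, which is filled at height 3, and so on.

We will also need to know that $B_h$ is $h$-dimensional. Say that a type $X$ has \emph{dimension at most $h$} if, for all $k \ge -1$, every family of $(h+k)$-connected types over $X$ has a $k$-connected type of sections.

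\begin{lemma}\label{lem:dim}
The type $B_h$ has dimension at most $h$. In particular, any family of $(h-1)$-connected types over $B_h$ merely has a section.
\end{lemma}
\begin{proof}
Finite sets have dimension at most 0, and finite coproducts preserve a bound on dimension. Suppose that $X$ and $Y$ have dimension at most $h+1$ and $Z$ has dimension at most $h$. Then a pushout of $X \leftarrow Z \to Y$ has dimension at most $h+1$, because a pullback of $k$-connected types over a $(k+1)$-connected type is $k$-connected. By induction, $E_h(\star)$ has dimension at most $h$. Summing the pushouts $E_{h+1}(t)$ over $t$ shows that $B_{h+1}$ is the pushout of $B_h \leftarrow E_h(\star) \to \mathbf{1}$, so a second induction finishes the proof.
\end{proof}


\section{Eckmann-Hilton on Generic Loops}\label{sec:generic}

The first $n-1$ levels can be constructed directly. For a finite set $I$, let $W_n(I) :\equiv \bigvee_{i : I} \Sph^n$. Write $\iota_i : \Omega^n W_n(I)$ for its generating loops, and $\iota$ for the generating loop of $\Sph^n$. Families $x : I \to \Omega^n A$ are equivalent to pointed maps $\hat{x} : W_n(I) \pto A$. Hence every $w : \Omega^n W_n(I)$ defines an operation
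\[ w[x] :\equiv \Omega^n\hat{x}\,(w), \]
and for every $f : A \pto B$ we have
\begin{equation}\label{eq:nat}
\Omega^n f\,(w[x]) = w[\Omega^n f \circ x].
\end{equation}
The constant family $1$ is sent to $1$. Let $\delta_i(y)$ be the family that is $y$ at $i$ and $1$ elsewhere. The type of \emph{unital operations} is
\[ \Op_n(I) :\equiv \sum_{w : \Omega^n W_n(I)} \prod_{i : I} w[\delta_i(\iota)] = \iota. \]
By \eqref{eq:nat}, a unital operation satisfies $w[\delta_i(y)] = y$ for every $n$-loop $y$ in every type.

An $(n+1)$-loop of $A$ is an $n$-loop of $\Omega A$. We can therefore evaluate $w$ on the generators of $\Omega^{n+1}W_{n+1}(I)$, and we call the result $\up(w)$. By \eqref{eq:nat} we have $\up(w)[x] = w[x]$ for any family $x$ of $(n+1)$-loops. So the unit laws carry over, and we get a map
\[ \up : \Op_n(I) \to \Op_{n+1}(I). \]
We will show that this map is null. The next lemma lets us do so without comparing proofs of the unit laws.

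\begin{lemma}\label{lem:retract}
For any $n \ge 1$, the projection $\Op_n([r]) \to \Omega^n W_n([r])$ has a retraction.
\end{lemma}
\begin{proof}
Let $\rho : \Omega^n W_n([r]) \to (\Omega^n\Sph^n)^r$ send $w$ to $(w[\delta_i(\iota)])_i$, and let $F(y)$ be its fiber over $y$. Then $\Op_n([r]) \simeq F(y_0)$, where $y_0 :\equiv (\iota,\dots,\iota)$. The map $\rho$ preserves concatenation, and it has the section
\[ s(y) :\equiv \Omega^n\inc_1(y_1) \ct \ldots \ct \Omega^n\inc_r(y_r). \]
So $\rho(w \ct s(y)) = \rho(w) \ct y$, and concatenation with $s(y)$ induces an equivalence $\phi_y : F(1) \simeq F(y)$. Put $R_y(w) :\equiv \phi_y(\phi_{\rho(w)}^{-1}(w,1))$. For any $y$ and $e : \rho(w) = y$ we have $R_y(w) = (w,e)$, by induction on $e$. Thus $R_{y_0}$ is a retraction.
\end{proof}

\begin{lemma}\label{lem:null}
For any $n \ge 1$, the map $\up : \Op_n([r]) \to \Op_{n+1}([r])$ is null.
\end{lemma}
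\begin{proof}
Let $Y :\equiv \Omega W_{n+1}([r])$. Let $\mu : Y^r \pto Y$ be concatenation and let $\inc_i : Y \pto Y^r$ be the $i$-th axis, so that $\mu \circ \inc_i$ is the identity as a pointed map. For a unital $w$ and any $x : [r] \to \Omega^n Y$, equation \eqref{eq:nat} gives
\[ w[x] = \Omega^n\mu\,(z), \qquad \text{where } z :\equiv w\big[i \mapsto \Omega^n\inc_i(x_i)\big] : \Omega^n(Y^r). \]
Under $\Omega^n(Y^r) \simeq (\Omega^n Y)^r$, the $j$-th component of $z$ is $w[\delta_j(x_j)] = x_j$, again by \eqref{eq:nat}. So $w[x] = \Omega^n\mu\,(x_1,\dots,x_r)$, and the right-hand side does not involve $w$. Taking the generators for $x$, we see that $\up$ becomes null after the projection to $\Omega^{n+1}W_{n+1}([r])$. Now apply the retraction of Lemma~\ref{lem:retract}.
\end{proof}

A \emph{unital $G$-symmetry} of height $h$ is a term $u : \prod_t E_h(t) \to \Op_n(I(t))$, together with a path from its underlying loop at the base point to $\iota_1 \ct \ldots \ct \iota_r$. It gives a $G$-symmetry by evaluation.

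\begin{theorem}[One more dimension, one more cell]\label{thm:explicit}
For any unital $G$-symmetry $u$ of height $h$ for $n$-loops, we have a unital $G$-symmetry of height $h+1$ for $(n+1)$-loops that extends $\up \circ u$. In particular, for any $n \ge 1$ and $G \le \Sigma_r$, we have a unital $G$-symmetry of height $n-1$ for $n$-loops.
\end{theorem}
\begin{proof}
The map $\up$ sends the concatenation of the generators to the concatenation of the generators. The composite $\up \circ u(\star)$ is null by Lemma~\ref{lem:null}, so $\up \circ u$ extends by Lemma~\ref{lem:ext}. For the last claim, start from the concatenation of 1-loops with its unit laws, which has height 0, and use induction on $n$.
\end{proof}

For $G = \Sigma_2$ we can also start the induction from the particular path $\EH$ of \cite{soj}. The case $n = 3$ is then the syllepsis theorem of that paper, and the cases $n > 3$ give a syllepsis for $\EH$ together with $n-3$ further coherences. This uses the following lemma, on which nothing later depends.

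\begin{lemma}
The path $\EH$ of \cite{soj} comes from a unital $\Sigma_2$-symmetry of height 1 for 2-loops.
\end{lemma}
\begin{proof}
We first check that pointed maps preserve $\EH$. A \emph{pairing} is a function $\mu : Y \to Y \to Z$ between pointed types, with a path $\mu(\star,\star) = \star$ and with pointed homotopies from $\mu(\star,-)$ and $\mu(-,\star)$ to pointed maps $f_1$ and $f_2$. The three-part composite that defines $\EH$ makes sense for any pairing, and gives a path
\[ \Omega f_1(\p) \ct \Omega f_2(\q) = \Omega f_2(\q) \ct \Omega f_1(\p). \]
Its middle part is the interchange square of $\mu$, and its outer parts come from the naturality squares of the two homotopies. The path $\EH$ is the case of concatenation on $\Omega A$.

This construction commutes with composing a pairing with a pointed map, on either side. Indeed, induction on the homotopies and on the base point paths removes the outer parts. In the middle part the endpoints of $\p$ and $\q$ can be freed, and we use induction on both. Next, for $f : A \pto B$, the pairings $\Omega f(u \ct v)$ and $\Omega f(u) \ct \Omega f(v)$ are equal. To see this, assume that $f$ is pointed by reflexivity. The usual path between the two respects each unit law by induction on the remaining argument, and all of these paths reduce to reflexivity at $u \equiv v \equiv 1$. Hence $f$ preserves $\EH$.

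By Lemma~\ref{lem:ext}, we need a path $\iota_1 \ct \iota_2 = \iota_2 \ct \iota_1$ whose images under the two projections $W_2([2]) \pto \Sph^2$ agree with the unit laws. Take $\EH(\iota_1,\iota_2)$. Its images are $\EH(\iota,1)$ and $\EH(1,\iota)$. By \cite[Section 2]{soj}, each of these is one unit law followed by the inverse of the other, as required. Its image under the map that classifies $(\p,\q)$ is $\EH(\p,\q)$.
\end{proof}


\section{Loops in a Wedge of Spheres}

To get past height $n-1$, we need to know how many summands of a wedge can interact in a given dimension. Let $n \ge 2$ and $W :\equiv W_n(I)$. For $S \subseteq I$, let $e_S : W \pto W$ be the map that fixes the summands in $S$ and collapses the others. Then $e_T \circ e_S = e_{S \cap T}$. We use the same name for the maps that $e_S$ induces on truncations, loop spaces, and homotopy groups.

The next lemma is classically a consequence of Hilton's theorem \cite{hilton}. We give a proof in HoTT, along the lines of Gray's proof of that theorem \cite{gray}.

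\begin{lemma}\label{lem:hilton}
For any $k \ge 1$, $2 \le N \le (k+1)(n-1)$, and $x : \pi_N(W)$, we have
\[ x = \sum_{|S| \le k} \ \sum_{T \subseteq S} (-1)^{|S \setminus T|}\, e_T(x). \]
\end{lemma}
\begin{proof}
Write $f_S(x)$ for the inner sum. M\"obius inversion gives $e_U = \sum_{S \subseteq U} f_S$. If $S \not\subseteq U$, the terms of $f_S \circ e_U$ cancel in pairs. So the formula holds on the image of $e_U$ whenever $|U| \le k$. It remains to show that the subgroup $H$ generated by these images is all of $\pi_N(W)$.

Put $d :\equiv n-1$. A \emph{word of weight} $a \ge 1$ is a pointed map $\Sph^{ad+1} \pto W$ that merely factors through the inclusion of $W_n(S)$ for some $S$ with $|S| \le a$. We claim that for any finite list of words, with $V$ the wedge of their domains, the image of $\pi_N(V)$ lies in $H$. The lemma follows by taking the summands of $W$, which are words of weight 1.

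We prove the claim for lists whose weights are all at least $a$, by downward induction on $a$, and then by induction on the number of words of weight exactly $a$. For $a = k+1$ the type $V$ is $N$-connected and there is nothing to prove. Otherwise write $V = X \vee V'$, where $X :\equiv \Sph^{ad+1}$ is the domain of a word of weight $a \le k$. Let $F$ be the fiber of the retraction $V \to X$. The group $\pi_N(V)$ is generated by the images of $\pi_N(X)$ and $\pi_N(F)$, and the first of these lands in $H$.

By the flattening lemma, $F$ is the pushout of $\mathbf{1} \leftarrow \Omega X \to \Omega X \times V'$. That is, $F \simeq (\Omega X)_+ \wedge V'$, naturally in $V'$. So $F$ is a wedge with one summand $(\Omega X)_+ \wedge \Sph^{bd+1}$ for each remaining word $\beta$, where $b$ is the weight of $\beta$. This summand maps to $V$ through $X \vee \Sph^{bd+1}$.

Flattening the path fibration of $X$ shows that $\mathbf{1}$ is a pushout of $\Omega X \leftarrow \Sph^{ad} \times \Omega X \to \Omega X$, where one leg is the projection. Comparing the cofibers of parallel sides gives $\Sigma\Omega X \simeq (\Omega X)_+ \wedge X$. For $c \ge 1$ we obtain James's splitting
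\[ (\Omega X)_+ \wedge \Sph^c \;\simeq\; \Sph^c \vee \Sigma^c \Omega X \;\simeq\; \Sph^c \vee \big((\Omega X)_+ \wedge \Sph^{c+ad}\big), \]
in which $\Sph^c$ is included by the base point of $\Omega X$. Applying this $k$ times splits the summand for $\beta$ into the spheres $\Sph^{(b+ia)d+1}$ for $0 \le i < k$ and an $N$-connected remainder. The sphere with $i = 0$ maps to $W$ by $\beta$. The other spheres map through at most $a+b$ summands of $W$, so they are words of weight $b + ia > a$.

The remainders do not affect the image of $\pi_N$: if $R$ is $N$-connected, then $Z \to Z \vee R$ is $(N-1)$-connected and hence surjective on $\pi_N$. We are left with a finite list that has one fewer word of weight $a$, and the induction hypothesis applies.
\end{proof}

The case $k = 1$ shows that the cells of Theorem~\ref{thm:explicit} are canonical below the top level.

\begin{corollary}
For $h \le n-2$, the type $\prod_t E_h(t) \to \Op_n(I(t))$ is $(n-2-h)$-connected. In particular, any two of its terms are merely equal.
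\end{corollary}
\begin{proof}
The map $\rho$ of Lemma~\ref{lem:retract} has a section, and by Lemma~\ref{lem:hilton} it is injective on $\pi_j$ for $j \le n-2$. So its fibers, which are all equivalent, are $(n-2)$-connected. Now apply Lemma~\ref{lem:dim}.
\end{proof}


\section{Cohomology of Cyclic Powers}\label{sec:coh}

The upper bound will come from a cohomology class. It is a special case of Steenrod's external power \cite[Chapter VII]{se}, and we construct only what we need. (For $\ell = 2$, the full theory in HoTT is in \cite{lw}.) Fix a prime $\ell$ and let $C$ be the cyclic group of order $\ell$. In this section $t$ ranges over $BC$, cohomology has coefficients in $\F_\ell$, and $K_j :\equiv K(\F_\ell,j)$. We use cup products and the Mayer--Vietoris and Gysin sequences as in \cite{brunerie,lm}.

We recall two standard computations. First, $BC$ is the fiber of multiplication by $\ell$ on $K(\Z,2)$. This gives a map $\tilde{v} : BC \to K(\Z,2)$ with fiber $\Sph^1$. We have $H^*(K(\Z,2)) = \F_\ell[u]$, and we put $v :\equiv \tilde{v}^*u$. The restriction $H^1(BC) \to H^1(\Sph^1)$ is an isomorphism. So the Gysin sequence shows that multiplication by $v$ is an isomorphism $H^j(BC) \to H^{j+2}(BC)$ for all $j \ge 0$. In particular, each $H^j(BC)$ is one-dimensional.

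Second, call $X$ \emph{basic} if it is $\Sph^d$ or $\Omega\Sph^{d+1}$ with $d \ge 1$, or $K(\Z,2)$. A basic type has finite-dimensional cohomology in each degree, and $H^*(X) \otimes H^*(Z) \to H^*(X \times Z)$ is an isomorphism for every $Z$. Indeed, both statements hold for finite cell complexes by Mayer--Vietoris, and a basic type receives arbitrarily highly connected maps from finite cell complexes. For these one takes the stages of the James construction \cite[Chapter 3]{brunerie} or the complex projective spaces \cite{br,rijke}.

For a family $X$ of pointed types over $BC$, put
\[ \rH^j_C(X) :\equiv \Big\lVert \prod_{t : BC} \big(X(t) \pto K_j\big) \Big\rVert_0. \]
These groups form a module over $H^*(BC)$.

\begin{lemma}\label{lem:kill}
Let $Y(t) :\equiv \Omega W_n(P(t))$. For any $\alpha : H^1(BC)$ and $y : \rH^j_C(Y)$, we have $\alpha y = 0$.
\end{lemma}
\begin{proof}
For $i : P(t)$, let $F_{t,i}$ be the fiber of the $i$-th inclusion $\Sph^n \to W_n(P(t))$. By flattening, the total space of the path fibration of the wedge is the wide pushout of the maps $Y(t) \to F_{t,i}$. This total space is contractible, so collapsing $Y(t)$ in it gives
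\[ \Sigma Y(t) \simeq \bigvee_{i : P(t)} Z_{t,i}, \]
where $Z_{t,i}$ is the cofiber of $Y(t) \to F_{t,i}$. Consequently
\[ \prod_t \big(Y(t) \pto K_j\big) \;\simeq\; \prod_{(t,i) : \sum_t P(t)} \big(Z_{t,i} \pto K_{j+1}\big). \]
The suspension isomorphism commutes with cup products up to sign. So, on the right-hand side, a representative $BC \to K_1$ of $\alpha$ acts up to sign through its pullback to $\sum_t P(t)$. That type is contractible, so the pullback is merely zero.
\end{proof}

\begin{lemma}\label{lem:free}
If $\rH^j(X(\star))$ is a finite free $\F_\ell[C]$-module for all $j < N$, then restriction is an isomorphism from $\rH^N_C(X)$ to the group of invariants $\rH^N(X(\star))^C$.
\end{lemma}
\begin{proof}
The Atiyah--Hirzebruch spectral sequence for a family of truncated spectra \cite[Section 5.4]{vd} takes the form $H^s(BC; \rH^j(X(t))) \Rightarrow \rH^{s+j}_C(X)$. A finite free module corresponds to a local system $t \mapsto (P(t) \to M)$. Its cohomology is $H^s(\sum_t P(t); M)$, which vanishes for $s > 0$. So only the term with $s = 0$ contributes to total degree $N$, and all differentials out of that term have zero target.
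\end{proof}

Now let $X$ be basic and $(d-1)$-connected, with $d \ge 1$, and let $x : \rH^d(X)$. Consider the family $X^P$ given by $t \mapsto (P(t) \to X)$. Its cohomology at $\star$ is $H^*(X)^{\otimes\ell}$. This has a basis of tensors of homogeneous basis elements, which $C$ permutes up to sign. A tensor of degree strictly between $0$ and $\ell d$ cannot have all its factors equal, so it lies in a free orbit. The class $x^{\otimes\ell}$ is invariant, since $(-1)^{\ell-1} = 1$ in $\F_\ell$. By Lemma~\ref{lem:free} there is a unique class
\[ \Pow(x) : \rH^{\ell d}_C(X^P) \]
that restricts to $x^{\otimes\ell}$. By uniqueness, $\Pow$ commutes with pointed maps between such types $X$.

Let $s_d$ be the generator of $\rH^d(\Sph^d)$, and let $\Delta : X \pto X^{P(t)}$ be the diagonal. For the constant family $\Sph^d$, multiplication by $s_d$ identifies $H^j(BC)$ with $\rH^{j+d}_C(\Sph^d)$. So we can define a class $\gamma_d : H^{(\ell-1)d}(BC)$ by
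\[ \Delta^*\Pow(s_d) = \gamma_d\, s_d. \]

\begin{lemma}\label{lem:gamma}
For any $d \ge 1$, there is a class $\alpha : H^1(BC)$ with $\alpha\gamma_d \ne 0$.
\end{lemma}
\begin{proof}
We first show that $\gamma_{a+b} = \pm\gamma_a\gamma_b$. Taking smash products pointwise gives a map
\[ \kappa : (\Sph^a)^P \wedge (\Sph^b)^P \pto (\Sph^{a+b})^P, \]
with $\kappa \circ (\Delta \wedge \Delta) = \Delta$. Below degree $\ell(a+b)$, the reduced cohomology of its domain is a sum of tensor products in which at least one factor is free, so it is free. The classes $\kappa^*\Pow(s_{a+b})$ and $\Pow(s_a) \times \Pow(s_b)$ have the same restriction up to sign. By Lemma~\ref{lem:free} they agree up to sign, and pulling back along $\Delta \wedge \Delta$ gives the claim.

Next we compute $\gamma_2$. Regard $\Delta^*\Pow(u)$ as a class in $H^{2\ell}(BC \times K(\Z,2))$. It is a homogeneous polynomial $f(u,v)$ of degree $\ell$, and restriction to $t \equiv \star$ shows that the coefficient of $u^\ell$ is 1. For an integer $j$, the class $f(jv,v)$ is the pullback of $\Pow(u)$ along the section $t \mapsto \Delta(j\tilde{v}(t))$ of $K(\Z,2)^P$. The type of sections of this family is equivalent to $K(\Z,2)$, which is connected. So our section merely equals the section of base points, and $f(jv,v) = 0$. Since this holds for every $j$,
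\[ f(u,v) = \prod_{j : \F_\ell} (u - jv) = u^\ell - uv^{\ell-1}. \]
Restricting along the generator $\Sph^2 \pto K(\Z,2)$ gives $\gamma_2 = -v^{\ell-1}$.

It follows that $\gamma_d^2 = \pm\gamma_{2d} = \pm v^{(\ell-1)d}$ is nonzero, so $\gamma_d \ne 0$ for all $d$. If $\ell$ is odd, then $\gamma_d$ is a nonzero multiple of a power of $v$, and any nonzero $\alpha$ will do. If $\ell = 2$, we take $\alpha :\equiv \gamma_1$, so that $\alpha\gamma_d = \gamma_{d+1}$.
\end{proof}


\section{Higher Syllepsis}

We are ready to determine the exact height.

\begin{theorem}[Higher syllepsis]\label{thm:main}
Let $n \ge 1$, let $G \le \Sigma_r$ be a nontrivial subgroup, and let $\ell$ be the least prime dividing $|G|$. There merely exists a $G$-symmetry of height $h$ for $n$-loops if and only if
\[ h \le (\ell-1)(n-1). \]
\end{theorem}

If $|G|$ is even, and in particular if $G = \Sigma_2$, the bound is $n-1$, and Theorem~\ref{thm:explicit} gives an untruncated term that attains it. Note that the upper bound applies to all symmetries, whatever their lower cells are and whether or not they are unital.

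Put $m :\equiv (\ell-1)(n-1)$. A symmetry restricts to every lower height, so we must show that height $m$ is possible and height $m+1$ is not. Steps 1 and 2 prove the first claim, and Step 3 proves the second. For $n = 1$ we have $m = 0$ and the first claim is trivial, so in Steps 1 and 2 we assume $n \ge 2$.

\paragraph{Step 1}
For $j \ge 0$ and a finite set $J$, put
\[ L_j(J) :\equiv \Omega^n \tr{n+j}{W_n(J)} \simeq \tr{j}{\Omega^n W_n(J)}. \]
As in Section~\ref{sec:generic}, an element $w : L_j(J)$ defines an operation $w[-]$ on the $n$-loops of any pointed $(n+j)$-type, and this operation satisfies \eqref{eq:nat}. A \emph{$j$-sum} on a finite $G$-set $J$ is a section $w : \prod_t L_j(J(t))$ together with paths $e_{\{i\}}w(t) = \iota_i$ for all $t$ and $i : J(t)$. By \eqref{eq:nat}, a $j$-sum satisfies $w(t)[\delta_i(y)] = y$.

The hypothesis on $\ell$ enters in the following way. Let $S \subseteq J(\star)$ have fewer than $\ell$ elements. Its stabilizer acts on it through a group whose order divides both $|G|$ and $|S|!$, so it acts trivially. We may therefore choose a linear order on one such $S$ in each orbit and translate it by $G$. The result is a function that assigns a linear order to each $S \subseteq J(t)$ with $|S| < \ell$, for all $t : BG$. Let $c_S$ be the concatenation of the loops $\iota_i$ for $i \in S$, taken in this order.

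The orders on different subsets need not be compatible. However, Eckmann-Hilton gives a path between the concatenations of a family of $n$-loops in any two given orders. So we have paths
\begin{equation}\label{eq:c}
e_T(c_S) = c_{S \cap T},
\end{equation}
as a function of $t$, $S$, and $T$. We will need no coherence between these paths.

For $1 \le a < \ell$, call a section $w$ \emph{$a$-normal} if it is equipped with paths $e_S w(t) = c_S$ for all $t$ and all $S \subseteq J(t)$ with $|S| \le a$. Every $j$-sum is 1-normal, and every $a$-normal section is a $j$-sum.

\begin{lemma}\label{lem:normal}
If every finite $G$-set merely has a $j$-sum, then every finite $G$-set $J$ merely has an $(\ell-1)$-normal $j$-sum.
\end{lemma}
\begin{proof}
Let $2 \le a < \ell$ and let $w$ be $(a-1)$-normal. The $a$-element subsets of $J(t)$ form another finite $G$-set, so we may assume a $j$-sum $\nu$ on it. We use $\nu$ to add up the errors of $w$. The construction below is a function of $t$, which we leave implicit. For $|S| = a$, put
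\[ \varepsilon_S :\equiv (e_S w)^{-1} \ct c_S, \qquad\text{and let}\qquad w' :\equiv w \ct \nu[\varepsilon]. \]
Let $|T| \le a$. By \eqref{eq:nat} we have $e_T w' = e_T w \ct \nu[e_T \circ \varepsilon]$. If $S \ne T$ then $|S \cap T| < a$, so normality and \eqref{eq:c} give
\[ e_T(\varepsilon_S) = (e_{S \cap T}w)^{-1} \ct c_{S \cap T} = 1. \]
If $|T| < a$, the family $e_T \circ \varepsilon$ is therefore constantly $1$, and $e_T w' = e_T w = c_T$. If $|T| = a$, the family is $\delta_T(\varepsilon_T)$, and $e_T w' = e_T w \ct \varepsilon_T = c_T$. So $w'$ is $a$-normal, and the lemma follows by induction on $a$.
\end{proof}

\paragraph{Step 2}
A normal sum is an ordinary concatenation on each small subset, and by Lemma~\ref{lem:hilton} the small subsets detect everything in low dimensions. This lets us raise the truncation level.

\begin{lemma}\label{lem:lift}
For any $j$ with $j+1 < m$ and any $(\ell-1)$-normal $j$-sum $w$ on $J$, we have a $(j+1)$-sum on $J$.
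\end{lemma}
\begin{proof}
Again the construction is a function of $t$. Put $N :\equiv n+j+1$, so that $N \le n+m-1 = \ell(n-1)$. Let $W :\equiv W_n(J(t))$, and let $K$ be the fiber of $\tr{N}{W} \to \tr{N-1}{W}$. It is an $(N-1)$-connected $N$-type with $\pi_N(K) = \pi_N(W)$. Pointed maps between such types are equivalent to homomorphisms on $\pi_N$ \cite{bdr}. The maps $e_S$ act on the fiber sequence
\[ \Omega^n K \longrightarrow L_{j+1}(J(t)) \longrightarrow L_j(J(t)) \xrightarrow{\ \partial\ } \Omega^{n-1}K. \]
For $|S| < \ell$, the loop $c_S$ lifts to $L_{j+1}$, so
\[ e_S(\partial w) = \partial(e_S w) = \partial(c_S) = 1. \]
By Lemma~\ref{lem:hilton} with $k = \ell-1$, the map $(e_S)_S : K \pto \prod_{|S| < \ell} K$ has an explicit retraction on $\pi_N$. Hence it has a pointed retraction. This gives a path $\partial w = 1$, and so a lift $\tilde{w} : L_{j+1}(J(t))$ of $w$.

It remains to restore the unit laws. Write $e_i$ for $e_{\{i\}}$. The loop $(e_i\tilde{w})^{-1} \ct \iota_i$ becomes trivial in $L_j$, so it is the image of some $z_i : \Omega^n K$. Let $\kappa : K^{J(t)} \pto K$ correspond to the homomorphism $(x_i)_i \mapsto \sum_i e_i(x_i)$. Then $e_i \circ \kappa = e_i \circ \pr_i$, because this holds on $\pi_N$. Let $z$ be the image of $\Omega^n\kappa\,((z_i)_i)$ in $L_{j+1}$. We get
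\[ e_i z = e_i\big((e_i\tilde{w})^{-1} \ct \iota_i\big) = (e_i\tilde{w})^{-1} \ct \iota_i. \]
So $e_i(\tilde{w} \ct z) = \iota_i$ for all $i$, and $\tilde{w} \ct z$ is a $(j+1)$-sum.
\end{proof}

Every finite $G$-set $J$ has a 0-sum, namely $\sum_i \iota_i$ in the abelian group $L_0(J(t)) = \pi_n(W_n(J(t)))$. Applying Lemmas~\ref{lem:normal} and~\ref{lem:lift} in turn, we find that every finite $G$-set merely has an $(m-1)$-sum. Let $w$ be one for $I$. By Lemma~\ref{lem:hilton} with $k = 1$, the class of $w(\star)$ in $\pi_n(W_n([r]))$ is $\sum_i \iota_i$.

The fibers of $\Omega^n W_n(I(t)) \to L_{m-1}(I(t))$ are $(m-1)$-connected. By Lemma~\ref{lem:dim}, $w$ merely lifts to a term of type
\[ \prod_{t : BG} E_m(t) \to \Omega^n W_n(I(t)). \]
Its value at the base point has class $\sum_i \iota_i$, so it merely equals $\iota_1 \ct \ldots \ct \iota_r$. Evaluation now gives a $G$-symmetry of height $m$.

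\paragraph{Step 3}
Suppose that there is a $G$-symmetry of height $m+1$. By Cauchy's theorem, $G$ has a subgroup $C$ of order $\ell$. Since $C$ acts faithfully on $[r]$, it has a free orbit. The map $BC \to BG$ induces maps between the joins $E_h$ for $C$ and for $G$, so we can restrict the symmetry to $C$. From now on $P$, $E_h$, and $B_h$ refer to $C$, and the free orbit exhibits $P(t)$ as a subset of $I(t)$. We evaluate the symmetry in the type $W_n(P(t))$, on the family that consists of the generators on this subset and of $1$ elsewhere. The result contradicts the following lemma.

\begin{lemma}\label{lem:no}
There is no term $w : \prod_{t : BC} E_{m+1}(t) \to \Omega^n W_n(P(t))$ whose value at the base point merely equals the concatenation of the $\ell$ generators in some order.
\end{lemma}
\begin{proof}
First let $n = 1$. The types $E_1(t)$ are connected, so $w$ descends to a section of the family of sets $\pi_1(W_1(P(t)))$. This is an element of the free group on $\ell$ letters that is fixed by their cyclic permutation. But that permutation changes the first letter of every nonempty reduced word.

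Now let $d :\equiv n-1 \ge 1$, and let $Y(t) :\equiv \Omega W_n(P(t))$ as in Lemma~\ref{lem:kill}. We regard $w$ as a family of pointed maps $\Sph^d \pto Y(t)$, indexed by $(t,e) : B_{m+1}$. Precomposition with this family gives an $H^*(BC)$-linear map
\[ w^* : \rH^{j+d}_C(Y) \longrightarrow \big\lVert B_{m+1} \to (\Sph^d \pto K_{j+d}) \big\rVert_0 \cong H^j(B_{m+1}). \]
The projections of the wedge give a map $\rho : Y(t) \pto (\Omega\Sph^n)^{P(t)}$. The unit $\eta : \Sph^d \pto \Omega\Sph^n$ is an isomorphism on $\pi_d$, so there is a class $x : \rH^d(\Omega\Sph^n)$ with $\eta^*x = s_d$. Put
\[ \gamma :\equiv w^*\rho^*\Pow(x) : H^m(B_{m+1}). \]
By Lemma~\ref{lem:kill}, $\alpha\gamma = 0$ for every $\alpha : H^1(BC)$.

We claim that $\gamma$ is the pullback of $\gamma_d$. The components of $\rho \circ w$ form a function from $\sum_{(t,e) : B_{m+1}} P(t) \simeq E_{m+1}(\star)$ to the type $\Sph^d \pto \Omega\Sph^n$. By the hypothesis on $w$, its value at the base point merely equals $\eta$. The inclusion $E_m(\star) \to E_{m+1}(\star)$ is null, so on $E_m(\star)$ this function is merely the constant function at $\eta$. In other words, over $B_m$ the family $\rho \circ w$ merely equals $\Delta \circ \eta$. By the naturality of $\Pow$, the classes $\gamma$ and $\gamma_d$ agree on $B_m$.

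Recall that a $k$-connected map induces an isomorphism on $H^k$ and an injection on $H^{k+1}$. The map $B_{m+1} \to BC$ is $m$-connected, so $\gamma$ comes from a class in $H^m(BC)$. The map $B_m \to BC$ is $(m-1)$-connected, so this class is $\gamma_d$, as claimed. Finally, $H^{m+1}(BC) \to H^{m+1}(B_{m+1})$ is injective. Hence $\alpha\gamma_d = 0$ in $H^{m+1}(BC)$ for every $\alpha$, which contradicts Lemma~\ref{lem:gamma}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Together with Lemma~\ref{lem:ext}, the last lemma also locates the failure in the binary case: the $n$-th cell of the tower in Theorem~\ref{thm:explicit} does not exist for the two generating $n$-loops of $\Sph^n \vee \Sph^n$.

For groups of odd order, the positive half of the theorem has content already for 2-loops. Although two 2-loops have no syllepsis, the concatenation of three is cyclically symmetric to height 2. Even for topological spaces, this symmetry cannot be assembled from little 2-cubes. An equivariant map from the simply connected space $E_2(\star)$ to the configurations of three points in the plane would produce an element of order 3 in the braid group, which is torsion-free.

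The proof also tells us at which truncation levels all the coherences exist at once.

\begin{corollary}
Let $n$, $G$, and $\ell$ be as in Theorem~\ref{thm:main}. There merely exists an operation
\[ \prod_{t : BG} \big(I(t) \to \Omega^n A\big) \to \Omega^n A, \]
given for all pointed $N$-types $A$ and equal to concatenation at $t \equiv \star$, if and only if $N \le \ell(n-1)$.
\end{corollary}
\begin{proof}
Note that $\ell(n-1) = n+m-1$, and suppose that $N \le n+m-1$. For $n = 1$ the type $\Omega A$ is contractible. For $n \ge 2$ we evaluate the $(m-1)$-sum of Step 2.

Now suppose that such an operation exists for some $N \ge n+m$. Restrict it to $C$ as in Step 3 and evaluate it in $\tr{n+m}{W_n(P(t))}$. This gives a section of $L_m(P(t))$. By Lemma~\ref{lem:dim} the section merely lifts to $\Omega^n W_n(P(t))$ over $B_{m+1}$, which contradicts Lemma~\ref{lem:no}.
\end{proof}


\end{document}
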